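\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}[1]{\textbf{#1}}

\title{Circuits, Webs, and Gain:\\ The Three-Terminal RC Synthesis Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical problem of deciding which matrices are admittance matrices of three-terminal circuits made of resistors and capacitors. The problem has two forms. In the first, both driving-point admittances are prescribed exactly and the transfer admittance is prescribed up to a constant gain. We give a necessary and sufficient condition when the driving-point admittances have the same poles and nothing degenerates at zero or infinity. With an even number $d\ge2$ of finite poles, the transfer admittance need only be positive on the positive real axis; with an odd number this is not enough. In the second form the gain is prescribed too. We show that no finite system of polynomial conditions can solve this form, even for two fixed poles: a notch of depth $\eps$ can always be built, but only with gain at most $e^{-c/\sqrt{\eps}}$. The key tool is to place each node of a circuit at a point in a space of polynomials, so that Kirchhoff's current law becomes a balance of forces.
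\end{abstract}

\section{Introduction}

Engineers want to know what a given circuit does, and they also want to know which behaviors can be built at all. In the 1920s Foster \cite{Fo} and Cauer \cite{Ca} answered the second question for two-terminal circuits with two kinds of components. In 1949 Bott and Duffin \cite{BD} answered it for resistors, inductors and capacitors together. In each case the answer, for functions of a given degree, is a finite system of polynomial conditions on the coefficients.

The next case is that of resistors and capacitors with three terminals. In 1952 Fialkow and Gerst \cite{FG} found all possible voltage ratios of such circuits. Their construction introduces surplus factors, and it does not prescribe the admittance matrix. Ozaki \cite{Oz}, Lucal \cite{Lu}, Darlington \cite{Da}, and Slepian and Weinberg \cite{SW} took up the problem of realizing the whole matrix. They found necessary conditions and synthesis procedures, but to our knowledge no characterization has been found. Sufficient conditions for realization up to a constant gain were later studied by Fialkow, Hazony and others; we have not been able to consult all of that literature. More recently Milton and Seppecher \cite{MS} and Rote \cite{Ro} characterized the responses of alternating-current networks at a single frequency. These results do not address dependence on frequency.

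Our first goal is to decide when a matrix can be realized up to gain. Our second is to show that the exact problem has no answer of the classical kind.

Our main tool is a way of viewing a circuit as a web of strings under tension, in a space whose coordinates are polynomials. The picture and its superposition principle are borrowed from the theory of cable webs \cite{BMMS}. Here there are two kinds of strings, and a capacitor pulls with $s$ times the force of a resistor. To bound the gain we test the balance of forces against a high power of a convex function. That idea comes from elliptic equations, in the work of Moser \cite{Mo} and of Cialdea and Maz'ya \cite{CM}.

\subsection{The synthesis problem}

Ground the third terminal of a circuit. The currents entering the other two are then determined from their potentials by a matrix
\[
Y=\begin{pmatrix} Y_{11}&-y_{12}\\ -y_{12}&Y_{22}\end{pmatrix}
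\]
of rational functions of the frequency $s$. Suppose we prescribe $Y_{11}$ and $Y_{22}$, with the same $d\ge2$ finite poles and denominator $D$. Suppose we also ask that $y_{12}=KJ/D$ for a given polynomial $J$ and some ``gain'' $K>0$. Assuming nothing degenerates at $0$ or $\infty$, we show that this is possible exactly when
\[
J=Q+sQ'
\]
for polynomials $Q,Q'$ of degree $d$ that are positive on $[0,\infty)$. In particular $J$ may have negative coefficients.

The best possible gain is another matter. If $J$ nearly vanishes at a positive value of $s$, we say it has a ``notch.'' With two poles, we show that the best gain for a notch of depth $\eps$ is positive but smaller than every power of $\eps$. So the realizable matrices do not form a semialgebraic set. Three terminals and two poles is the smallest case where this can happen.

We do not compute the best gain, and we do not determine whether exact realizability is decidable. Our criterion also leaves out the degenerate cases at $0$ and $\infty$.

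\subsection{Plan of the paper}

In Section \ref{sec:circuits} we show that the potentials inside a circuit have only those poles that can be seen from outside. In Section \ref{sec:webs} we introduce webs, and Proposition \ref{prop:support} shows that they can carry essentially any load. In Section \ref{sec:gain} we put many copies of one web in a ladder to prove the criterion, Theorem \ref{thm:gain}. In Section \ref{sec:notch} we bound the gain of a notch in Theorem \ref{thm:notch}, and rule out an algebraic criterion in Corollary \ref{cor:main}.

\section{Circuits and their behaviors}\label{sec:circuits}

We begin by fixing notation. Then we prove the fact that confines a circuit of any size to a finite-dimensional space, and use it to dispose of the case of one pole.

\begin{definition}
A \define{circuit} is a finite graph with three distinguished nodes $1,2,3$, called \define{terminals}, in which each edge $e$ has an \define{admittance} $y_e=g_e+sc_e\neq0$ with $g_e,c_e\ge0$. The other nodes are \define{internal}, and terminal $3$ is the \define{ground}.
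\end{definition}

We discard components containing no terminal. Given a function $u$ on the nodes, the current entering at a node $w$ is
\[
\sum_{e=\{w,w'\}}y_e\,(u(w)-u(w')).
\]
For $s>0$ there is a unique function $u_i$ that equals $1$ at terminal $i$, equals $0$ at the other terminals, and has no current entering at internal nodes. Its values are rational in $s$, and $0\le u_i\le1$ by the maximum principle. Let $Y_{ij}$ be the current entering at terminal $i$ under $u_j$. The symmetric matrix $Y=(Y_{ij})_{i,j\le2}$ is the \define{admittance matrix}, and a matrix arising this way is \define{realizable}. We write $y_{ij}=-Y_{ij}$ for $i\ne j$, so that
\begin{equation}\label{eq:transfer}
y_{12}=\sum_{e=\{2,w\}}y_e\,u_1(w).
\end{equation}
Connecting circuits in parallel adds their matrices, so the realizable matrices form a convex cone.

Let $V_k$ be the space of real polynomials of degree at most $k$. For $p\in V_k$ write $p(\infty)$ for the coefficient of $s^k$, and let $V_k^+$ be the open cone of those $p$ that are positive on $[0,\infty]$. Fix distinct numbers $\sigma_1,\dots,\sigma_d>0$ and put
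\[
D=\prod_{j=1}^d(s+\sigma_j),\qquad w_0=1,\qquad w_\infty=s,\qquad w_j=\frac{s}{s+\sigma_j}.
\]
The $d+2$ functions $w_\rho$ form a basis of $\W=V_{d+1}/D$.

An \define{RC admittance} is a nonnegative combination of such functions, for any choice of the $\sigma_j$. Each one is the admittance of a two-terminal circuit, since $w_j$ comes from a resistor and a capacitor in series. Passing from a circuit to its behavior, or ``black-boxing,'' is a functor into Lagrangian relations \cite{BF,Co}. In particular a piece of a circuit may be replaced by any piece with the same behavior. So we may allow RC admittances on edges.

\begin{lemma}\label{lem:poles}
If $Y_{ii}\in\W$, then $Du_i(w)\in V_d$ for every node $w$. Each of these polynomials is either zero or positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Lambda(s)$ be the Laplacian with weights $y_e$. On functions vanishing at the terminals, its two coefficients are positive semidefinite forms with positive definite sum. So these functions have a basis $\phi_k$ with
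\[
\phi_k^T\Lambda(s)\phi_l=\delta_{kl}(\gamma_k+s\kappa_k),\qquad \gamma_k,\kappa_k\ge0 .
\]
Let $\chi$ be the indicator function of terminal $i$, and put $\beta_k(s)=\phi_k^T\Lambda(s)\chi\in V_1$. Then
\[
u_i=\chi-\sum_k\frac{\beta_k(s)}{\gamma_k+s\kappa_k}\phi_k,\qquad
Y_{ii}=\chi^T\Lambda(s)\chi-\sum_k\frac{\beta_k(s)^2}{\gamma_k+s\kappa_k}.
\]
For $\sigma>0$, the residue of $Y_{ii}$ at $-\sigma$ is $-\sum\beta_k(-\sigma)^2/\kappa_k$, summed over those $k$ with $\gamma_k=\sigma\kappa_k$. If it vanishes, so do these $\beta_k(-\sigma)$, and $u_i$ has no pole at $-\sigma$. The bound $0\le u_i\le1$ rules out poles at $0$ and $\infty$, and all other poles are simple. This proves the first claim.

For $s>0$, the maximum principle says that $u_i(w)>0$ at an internal node exactly when a path through internal nodes joins $w$ to terminal $i$. This does not depend on $s$.
\end{proof}

\begin{example}\label{ex:onepole}
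For $D=s+\sigma$, the classical conditions together with the twin-T circuit give a complete answer. Write the $3\times3$ matrix $(Y_{ij})$, whose row sums are zero, using
\[
y_{ij}=a_{ij}+b_{ij}s-R_{ij}\frac{s}{s+\sigma}\qquad(i\ne j),
\]
where $R$ is symmetric with zero row sums. Then $Y$ is realizable if and only if $R$ is positive semidefinite and
\[
a_{ij}\ge0,\qquad b_{ij}\ge0,\qquad a_{ij}+\sigma b_{ij}\ge R_{ij}.
\]
Indeed, the residue computation above, applied to all three terminals, shows that $R$ is positive semidefinite. By Lemma \ref{lem:poles} and \eqref{eq:transfer}, each $Dy_{ij}$ has nonnegative coefficients, which gives the inequalities.

Conversely, at most one off-diagonal entry of $R$ is positive, say $R_{12}$. If none is, a triangle of RC admittances suffices. Otherwise choose $v_1,v_2>0$ with $v_1v_2=R_{12}$ and $v_i^2\le R_{ii}$. Join a new node to terminals $i=1,2$ by admittances $v_i(v_1+v_2)$, and to the ground by $(v_1+v_2)^2s/\sigma$. This contributes $v_iv_j$ to $R_{ij}$ for $i,j\le2$, contributes $R_{12}$ to $a_{12}$, and adds nothing to the other $a$'s and $b$'s. Exchanging the factors $1$ and $s/\sigma$ on the three edges instead contributes $R_{12}/\sigma$ to $b_{12}$. A convex combination of these two circuits, together with a triangle of RC admittances, realizes $Y$.
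\end{example}

\section{Webs}\label{sec:webs}

By Lemma \ref{lem:poles}, each node of a circuit with matrix entries in $\W$ determines a pair of polynomials $(Du_1,Du_2)$. In this section we reverse the order: we choose these pairs first and look for edges afterwards. We first find a small region in which nodes can carry any load, and then use convexity to enlarge it. Throughout, $d\ge1$.

Put $X=V_d^2$ and $\Phi=V_{d+1}^2$, and write $(p,q)\wedge(p',q')=pq'-qp'$. Given a graph with admittances and a \define{position} $x(w)\in X$ for each node, the \define{load} at $w$ is
\[
F(w)=\sum_{e=\{w,w'\}}y_e\,(x(w)-x(w')).
\]
The \define{moment} of the loads is $m(F)=\sum_wF(w)\wedge x(w)$. Each edge contributes $y_e(x-x')\wedge(x-x')=0$, so
\begin{equation}\label{eq:moment}
m(F)=0.
\end{equation}

\begin{definition}
A \define{web} is a circuit whose nodes are points of $X$, with terminals
\[
t_1=(D,0),\qquad t_2=(0,D),\qquad t_3=(0,0).
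\]
Each node is its own position.
\end{definition}

In a web we keep all components, and we regard the load as a finitely supported function $X\to\Phi$. Taking the union of two webs adds their loads. The maximum principle suggests that nodes should lie in the open set
\[
\Omega=\{(N_1,N_2)\in X:\ N_1,\ N_2,\ D-N_1-N_2\in V_d^+\}.
\]

\begin{proposition}\label{prop:support}
Let $F\colon\Omega\to\Phi$ be finitely supported, with $m(F)\equiv0 \pmod D$. Then some web has load $F$ on $\Omega$, and load zero at every other point except the terminals.
\end{proposition}

To prove this, consider finitely supported functions $X\setminus\{t_1,t_2,t_3\}\to\Phi$. We write $[f]_x$ for the function with value $f$ at $x$ and zero elsewhere. Let $\G$ be the convex cone of those functions obtained from webs by ignoring the loads at the terminals, and let $\G_0=\G\cap(-\G)$. The terminals are divisible by $D$, so \eqref{eq:moment} shows that every element of $\G$ has moment divisible by $D$.

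\begin{definition}
A set $Z\subseteq X$ containing the terminals is \define{rigid} if $\G$ contains every function supported on $Z$ whose moment is divisible by $D$.
\end{definition}

If $s+\sigma_j$ divides $x-x'$, we may use an edge of admittance $w_j$ between $x$ and $x'$ in a web. Indeed,
\[
x''=\frac{\sigma_jx+sx'}{s+\sigma_j}
\]
then lies in $X$. Join $x''$ to $x$ with admittance $1$ and to $x'$ with admittance $s/\sigma_j$. The resulting loads at $x''$, $x$ and $x'$ are $0$, $w_j(x-x')$ and $w_j(x'-x)$.

\begin{lemma}\label{lem:seed}
There is a rigid set whose convex hull has nonempty interior in $X$.
\end{lemma}

\begin{proof}
Let $T\subset\R^2$ be the open triangle with vertices $e_i=t_i/D$. Call the points $Da$ with $a\in T$ \define{flat}. An edge of admittance $w_\rho$ from $Da$ to $t_i$ has load $Dw_\rho(a-e_i)$ at $Da$. The three vectors $a-e_i$ positively span $\R^2$, and the $Dw_\rho$ form a basis of $V_{d+1}$. So every load at a flat point lies in $\G_0$.

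Now fix $j\in\{1,\dots,d\}$. For $\rho\ne j$, let $s_\rho$ be $0$, $\infty$ or $-\sigma_\rho$ according as $\rho=0$, $\rho=\infty$ or $1\le\rho\le d$. Let $Z_j$ be the set of points $x=Du$ with
\[
u=a+w_jv,\qquad a,v\in\R^2,\quad v\ne0,\qquad u(s_\rho)\in T\ \text{ for all }\rho\ne j .
\]
These conditions hold whenever $a\in T$ and $v\neq0$ is small. A direct calculation gives
\[
w_\rho\,(u-u(s_\rho))=c_\rho w_jv,
\]
where $c_0=1$, $c_\infty=-\sigma_j$, and $c_k=\sigma_j/(\sigma_j-\sigma_k)$.

For small $\delta\in\R^2$, join $x$ to the flat point $D(u(s_\rho)-\delta)$ by an edge of admittance $w_\rho$. This is allowed, since $s+\sigma_k$ divides both points for $k\neq j$. Cancelling the load at the flat point, we get
\[
[\,c_\rho Dw_jv+Dw_\rho\delta\,]_x\in\G .
\]
Taking $\delta=0$ and $\rho=0,\infty$ shows that $[Dw_jv]_x\in\G_0$. Hence $[Dw_\rho\delta]_x\in\G_0$ for all $\rho\ne j$ and all $\delta$. These loads span a hyperplane in $\Phi$. It is the hyperplane $(f\wedge x)(-\sigma_j)=0$, since $x(-\sigma_j)$ is a nonzero multiple of $v$. Thus, modulo $\G_0$, a load at $x$ is determined by the value of its moment at $-\sigma_j$. Let $\mu_x$ be the class of a load for which this value is $1$.

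Suppose $x,x'\in Z_j$ have linearly independent vectors $v,v'$. An edge of admittance $y$ between them has class
\[
y(-\sigma_j)\,(x\wedge x')(-\sigma_j)\,(\mu_x-\mu_{x'}).
\]
The coefficient is nonzero, and it has opposite signs for $y=1$ and $y=s$. So $\mu_x=\mu_{x'}$. When $v$ and $v'$ are parallel we reach the same conclusion by way of a third point. Call the common class $\mu_j$.

Let $Z$ consist of the terminals, the flat points and all the $Z_j$. Points of $Z$ outside $Z_j$ vanish at $-\sigma_j$. So a function $F$ supported on $Z$ has class $\sum_j m(F)(-\sigma_j)\,\mu_j$, and $Z$ is rigid. Finally, $Z$ affinely spans $X$, because $D,Dw_1,\dots,Dw_d$ form a basis of $V_d$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $Z$ be rigid. If the vectors $x-x'$ and $s(x-x')$, for $x'\in Z$, positively span $\Phi$, then $Z\cup\{x\}$ is rigid.
\end{lemma}

\begin{proof}
Suppose $x\notin Z$, and let $F$ be supported on $Z\cup\{x\}$ with moment divisible by $D$. Choose edges from $x$ to points of $Z$ whose total load at $x$ is $F(x)$. Subtracting their loads from $F$ leaves a function supported on $Z$ with moment divisible by $D$, and this lies in $\G$.
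\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:support}]
The union of a chain of rigid sets is rigid. So the set in Lemma \ref{lem:seed} lies in a maximal rigid set $Z$. Let $C$ be the closed convex hull of $Z$. We have $X+sX=\Phi$, so Lemma \ref{lem:extend} gives $\operatorname{int}C\subseteq Z$. It therefore suffices to show that $\Omega\subseteq C$.

A closed convex set with nonempty interior is the intersection of its supporting half-spaces at those boundary points where the supporting hyperplane is unique \cite[Thm.\ 18.8]{Roc}. Let $x$ be such a point of $C$, with half-space $\{x':\lambda(x')\ge\lambda(x)\}$. The vectors $x'-x$ with $x'\in\operatorname{int}C$ generate the open half-space $H=\{\lambda>0\}$.

We claim that no $\delta\in V_{d-1}^2$ has $\lambda(\delta)>0>\lambda(s\delta)$. If one did, the open convex cone $H+sH\subseteq\Phi$ would contain $(-s\delta)+s\delta=0$, and so would be all of $\Phi$. The hypothesis of Lemma \ref{lem:extend} would then hold at $x$, using finitely many points of $Z$. It would also hold at all nearby points. By maximality these points would lie in $Z$, contradicting $x\in\partial C$.

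The image of $\delta\mapsto(\lambda(\delta),\lambda(s\delta))$ is thus a subspace of $\R^2$ that misses an open quadrant. So there are $\alpha,\beta\ge0$, not both zero, such that $\lambda$ vanishes on $(\alpha-\beta s)V_{d-1}^2$. This subspace is the kernel of evaluation at $s_0=\alpha/\beta\in[0,\infty]$. Hence $\lambda(x')$ depends only on $x'(s_0)$.

For $x'\in\Omega$, the point $x'(s_0)$ is a convex combination of the points $t_i(s_0)$. The half-space contains the terminals, so it contains $\Omega$.
\end{proof}

\section{Synthesis up to gain}\label{sec:gain}

A web that carries a given load also makes an unwanted contribution to $y_{12}$. In this section we put $n$ copies of one web in a ladder. The unwanted contribution passes through all the copies and is counted once, while the wanted contribution is counted $n$ times. The criterion we obtain is stated using the open convex cone
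\[
\mathcal C_d=V_d^++sV_d^+\subseteq V_{d+1}^+ .
\]

\begin{theorem}\label{thm:gain}
Let $y_1,y_2$ be RC admittances that are positive at $0$ and have a pole at $\infty$. Let their common finite poles be the roots of $D$, with $d\ge2$. Let $J\in V_{d+1}$ have $J(0)>0$ and $J(\infty)>0$. Suppose that $d$ is even, or that one of $y_1,y_2$ has no further poles. Then
\[
\begin{pmatrix}y_1&-KJ/D\\-KJ/D&y_2\end{pmatrix}
\]
is realizable for some $K>0$ if and only if $J\in\mathcal C_d$. In that case it is realizable for all sufficiently small $K>0$. For even $d$ we have $\mathcal C_d=V_{d+1}^+$.
\end{theorem}

The main step is the following construction.

\begin{lemma}\label{lem:ladder}
Let $y\in\{1,s\}$ and $Q\in V_d^+$, with $Q\ne D$. There is $W\in\W$ such that, for every $n\ge1$, some circuit has $Y_{11},Y_{22}\in\W$ and has $y_{12}$ equal to a positive multiple of $W+nyQ/D$.
\end{lemma}

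\begin{proof}
Fix a large $\tau>1$. For $x=(p,q)$ write $gx=(\tau^{-1}p,\tau q)$ and $x^*=(p,-q)$. We place the ground at $0$, terminal $1$ at $(2D,0)$, and terminal $2$ at $(0,2\tau^{2n}D)$. We use three kinds of pieces, each depending on an RC admittance $\eta$.
\begin{itemize}
\item A \define{link} joins $x$ to $g^2x$ with admittance $2\tau^2\eta/(\tau^4-1)$, and joins both to the ground with admittance $(\tau^2-1)\eta/(\tau^2+1)$. Its loads at $x$ and $g^2x$ are $\eta x^*$ and $-\eta(g^2x)^*$.
\item An \define{input} at $x=(\gamma D,q)$, where $0<\gamma\le1$, joins $x$ to terminal $1$ with admittance $\gamma\eta$ and to the ground with admittance $(1-\gamma)\eta$. Its load at $x$ is $-\eta x^*$.
\item An \define{output} at $x=(p,\gamma\tau^{2n}D)$, where $0<\gamma\le1$, joins $x$ to terminal $2$ with admittance $\gamma\eta$ and to the ground with admittance $(1-\gamma)\eta$. Its load at $x$ is $\eta x^*$.
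\end{itemize}
The ladder has three rails, with nodes at
\[
a_k=g^{2k-1}(Q,D),\quad b_k=g^{2k-1}(D,Q)\quad(1\le k\le n),\qquad c_k=g^{2k}(D,D)\quad(0\le k\le n).
\]

\emph{One stage.} We first build a network on $a_1,b_1,c_0,c_1$, the ground and some further nodes. Its loads will be
\begin{equation}\label{eq:stage}
-ya_1^*\ \text{ at }a_1,\qquad yb_1^*\ \text{ at }b_1,\qquad Wc_0^*\ \text{ at }c_0,\qquad -Wc_1^*\ \text{ at }c_1,
\end{equation}
and zero at the further nodes.

Let $G\in GL_2(\R)$ send $t_1,t_2$ to $c_0,c_1$. Then
\[
G^{-1}g(p,q)=\frac{(\tau p-\tau^{-1}q,\ \tau q-\tau^{-1}p)}{\tau^2-\tau^{-2}},
\]
so $G^{-1}a_1$ and $G^{-1}b_1$ lie in $\Omega$ when $\tau$ is large. The first two loads in \eqref{eq:stage} have total moment $-2yQD+2yQD=0$. Apply Proposition \ref{prop:support} and transport the resulting web by $G$. We get a network with the required loads everywhere except at $c_0$ and $c_1$.

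The vectors $c_0/D$ and $c_1/D$ form a basis of $\R^2$. So the loads at $c_0$ and $c_1$ can be written as
\[
r_{00}c_0+r_{01}c_1,\qquad r_{10}c_0+r_{11}c_1,\qquad\text{with } r_{ij}\in\W .
\]
By \eqref{eq:moment} we have $r_{01}=r_{10}$. These loads are therefore cancelled by three formal edges: one of admittance $r_{01}$ from $c_0$ to $c_1$, and one of admittance $-r_{ii}-r_{01}$ from each $c_i$ to the ground.

Now add a link from $c_0$ to $c_1$ with $\eta=W=M\sum_\rho w_\rho$. For large $M$, the three combined edges have RC admittances. This gives \eqref{eq:stage}. Neither $\tau$ nor $W$ depends on $n$.

\emph{The ladder.} For $1\le k\le n$, take a copy of this stage with all positions moved by $g^{2k-2}$. Glue the copies along the nodes $c_k$ and the ground. Then add:
\begin{itemize}
\item an input at $c_0$ and an output at $c_n$, both with $\eta=W$;
\item links from $a_k$ to $a_{k+1}$ with $\eta=ky$, and an output at $a_n$ with $\eta=ny$;
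\item an input at $b_1$ with $\eta=ny$, and links from $b_k$ to $b_{k+1}$ with $\eta=(n-k)y$.
\end{itemize}
The second item has load $ya_k^*$ at each $a_k$, and the third has load $-yb_k^*$ at each $b_k$. These cancel the loads of the stages. The loads at each $c_k$ also cancel.

So every internal node has load zero. The two coordinates of the positions are therefore $2Du_1$ and $2\tau^{2n}Du_2$. The pieces at $c_0$ and $c_n$ have $\gamma=1$, and those at $b_1$ and $a_n$ have $\gamma=\tau^{-1}$. Reading off the currents at the terminals gives
\[
y_{12}=\frac{\tau^{-2n}}2\Bigl(W+\frac{nyQ}{D}\Bigr),\qquad
Y_{11}=Y_{22}=\frac W2+\frac{ny}{\tau}\Bigl(1-\frac1{2\tau}\Bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
If $d$ is even, any $J\in V_{d+1}^+$ has odd degree and so has a negative root. Then $J=(c+s)Q$ with $c>0$ and $Q\in V_d^+$. Thus $\mathcal C_d=V_{d+1}^+$.

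\emph{Sufficiency.} Let $\mathcal Y$ be the set of polynomials $Dy_{12}$ coming from circuits whose matrix entries lie in $\W$. This is a convex cone in $V_{d+1}$. Letting $n\to\infty$ in Lemma \ref{lem:ladder} shows that its closure contains $V_d^+$ and $sV_d^+$, and hence contains $\mathcal C_d$. A convex set contains the interior of its closure, and $\mathcal C_d$ is open. So $\mathcal C_d\subseteq\mathcal Y$.

Choose a circuit with $y_{12}=J/D$ and $Y_{11},Y_{22}\in\W$, and multiply all its admittances by $K$. Every $w_\rho$ has a positive coefficient in $y_i$. So $y_i-KY_{ii}$ is an RC admittance for small $K$. Add it as an edge from terminal $i$ to the ground, for $i=1,2$.

\emph{Necessity.} By \eqref{eq:transfer} and Lemma \ref{lem:poles}, a nonzero $y_{12}$ is positive on $(0,\infty)$. This settles the case where $d$ is even.

Otherwise we may assume that $y_1\in\W$. Then \eqref{eq:transfer} gives $J=Q+sQ'$, where
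\[
KQ=\sum_{e=\{2,w\}}g_eDu_1(w),\qquad KQ'=\sum_{e=\{2,w\}}c_eDu_1(w).
\]
We have $Q(0)=J(0)>0$ and $Q'(\infty)=J(\infty)>0$. So by Lemma \ref{lem:poles}, both polynomials lie in $V_d$ and are positive on $(0,\infty)$. For small $\eta>0$ and $d\ge2$, the polynomials
\[
Q+\eta(s^d-s),\qquad Q'+\eta(1-s^{d-1})
\]
lie in $V_d^+$, and they give the same $J$.
\end{proof}

\begin{example}
For odd $d$, positivity is not enough. Take $d=3$ and $J=(s-1)^2(s-2)^2+\eta$. Suppose $J\in\mathcal C_3$ for arbitrarily small $\eta>0$. The cubics in its decompositions stay bounded, so in the limit
\[
(s-1)^2(s-2)^2=Q+sQ'
\]
with $Q,Q'\in V_3$ nonnegative on $[0,\infty)$. Both must have double roots at $1$ and $2$, so both vanish, which is absurd. Thus for small $\eta$, no gain works when $y_1,y_2$ have exactly three finite poles, all of them common.
\end{example}

\section{The gain of a notch}\label{sec:notch}

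We now show that the gain in Theorem \ref{thm:gain} can be forced to be exponentially small. We first define a family of matrices with two poles. Then we construct a test function, and use it to bound the gain of every circuit realizing a matrix in the family.

Fix $\sigma>1$, and put
\[
z=\frac{s-1}{s+1},\qquad r=\Bigl(\frac{\sigma-1}{\sigma+1}\Bigr)^2,\qquad r'=\frac{1+r}2 .
\]
For $\eps,K>0$ define
\[
Y_{\eps,K}=\frac1{(1-z)(1-rz^2)}
\begin{pmatrix}1-r'z^2&-K(z^2+\eps)\\-K(z^2+\eps)&1-r'z^2\end{pmatrix}.
\]
With $D=(s+\sigma)(s+\sigma^{-1})$, the diagonal entry and the transfer admittance are
\[
\frac{1+s}4+\frac{s(1+s)}{(1-r)D},\qquad
K\,\frac{(1+s)\bigl((s-1)^2+\eps(s+1)^2\bigr)}{2(1-r)D}.
\]
Since $\sigma^{-1}<1<\sigma$, the first is a positive combination of all four $w_\rho$. The numerator of the second lies in $V_3^+$.

\begin{theorem}\label{thm:notch}
For every $\eps>0$, the matrix $Y_{\eps,K}$ is realizable for all sufficiently small $K>0$. There are absolute constants $c,\eps_0>0$ such that, if $\eps<\eps_0$ and $Y_{\eps,K}$ is realizable, then
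\[
K\le e^{-c/\sqrt\eps}.
\]
\end{theorem}

The first claim follows from Theorem \ref{thm:gain}. For the second, let
\[
\Gamma=\{\nu\in\R^3:\ \nu_0+\nu_1\zeta+\nu_2\zeta^2\ge0\text{ for }|\zeta|\le2\}.
\]
This is a convex cone containing no line. When $\nu_2>0$, put
\[
A=\frac{\nu_0}{\nu_2},\qquad B=\frac{\nu_1}{2\nu_2},\qquad h=1-A+\frac{B^2}2 .
\]
For an integer $p\ge4$, define $\Psi=\nu_2^2h^p$ on the region where $\nu_2>0$, $|B|<2$ and $h>0$. Define $\Psi=0$ elsewhere.

If $\nu\in\Gamma$ has $\nu_2>0$ and $|B|\le2$, taking $\zeta=-B$ gives $A\ge B^2$. So at points of $\Gamma$ in the region we have
\begin{equation}\label{eq:region}
0<h\le1,\qquad 0\le A\le2,\qquad |B|\le\sqrt2 .
\end{equation}
The function $\Psi$ vanishes near any $\nu\in\Gamma$ with $\nu_2>0$ and $|B|=2$, since $h<0$ there. It also vanishes near any nonzero $\nu\in\Gamma$ with $\nu_2=0$, since $\nu_0>0$ there. Thus $\Psi$ is $C^2$ near every nonzero point of $\Gamma$. It is homogeneous of degree two, and we set $\nabla\Psi(0)=0$. Let $S\xi=(0,\xi_0,\xi_1)$.

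\begin{lemma}\label{lem:hessian}
There are absolute constants $\kappa,C>0$ with the following property. If $p\ge4$, $0<\theta\le\kappa/p$, and $H$ is the Hessian of $\Psi$ at a nonzero point of $\Gamma$, then
\[
H(\xi,\xi)-\theta\,|H(\xi,S\xi)|\ge-C\,4^{-p}|\xi|^2\qquad\text{for all }\xi\in\R^3 .
\]
\end{lemma}

\begin{proof}
Outside the region, $H=0$. Inside it, put
\[
\alpha=\xi_2,\qquad \gamma=\nu_2\,dB(\xi)=\tfrac12\xi_1-B\xi_2,\qquad \beta=\nu_2\,dh(\xi)=-\xi_0+A\xi_2+B\gamma .
\]
By \eqref{eq:region}, $\alpha^2+\beta^2+\gamma^2$ lies between two absolute positive multiples of $|\xi|^2$.

The function $\nu_2h=\nu_2-\nu_0+\nu_1^2/(8\nu_2)$ has second derivative $\gamma^2/\nu_2$ in the direction $\xi$. Differentiating $\Psi=\nu_2^{2-p}(\nu_2h)^p$ twice gives
\[
H(\xi,\xi)=h^p\Bigl(2\alpha^2+\frac{2p\alpha\beta}h+\frac{p(p-1)\beta^2}{h^2}+\frac{p\gamma^2}h\Bigr).
\]
For $p\ge4$, the first three terms in the bracket add up to at least $\frac16\bigl(\alpha^2+p^2\beta^2/h^2\bigr)$. Hence there are absolute constants $c_1,c_2>0$ with
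\[
c_1h^p|\xi|^2\le H(\xi,\xi)\le c_2p^2h^{p-2}|\xi|^2 .
\]
Choose $\kappa$ with $c_2\kappa^2=c_1/16$. Since $H$ is positive definite and $|S\xi|\le|\xi|$,
\[
H(\xi,\xi)-\theta|H(\xi,S\xi)|\ge\tfrac12\bigl(H(\xi,\xi)-\theta^2H(S\xi,S\xi)\bigr)\ge\tfrac{c_1}2h^{p-2}\bigl(h^2-\tfrac1{16}\bigr)|\xi|^2 .
\]
This is nonnegative if $h\ge\frac14$, and at least $-\frac{c_1}24^{-p}|\xi|^2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notch}]
Take a circuit realizing $Y_{\eps,K}$. For each edge,
\[
(1-z)y_e=\ell_e+z\mu_e,\qquad\text{where }\ell_e=g_e+c_e,\quad \mu_e=c_e-g_e .
\]
Note that $|\mu_e|\le\ell_e$. Let $L$ and $M$ be the Laplacians with weights $\ell_e$ and $\mu_e$. Write $\Delta_e$ for the difference across $e$, with a fixed orientation.

By Lemma \ref{lem:poles}, the values of $N_i=(1-rz^2)u_i$ are polynomials in $z$ of degree at most two, nonnegative on $[-1,1]$. The function $(L+zM)N_i$ vanishes at internal nodes. At terminal $2$ it equals $-K(z^2+\eps)$ for $i=1$, and $1-r'z^2$ for $i=2$.

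Put $a=K/2$, and at each node define
\[
P(z)=N_1(z)+a\bigl(\eps N_2(z)+z^2N_2(0)\bigr).
\]
This polynomial has degree at most two and is nonnegative on $[-1,1]$. It is congruent to $N_1+a(z^2+\eps)N_2$ modulo $z^3$. So, modulo $z^3$, the function $(L+zM)P$ vanishes at internal nodes and equals $-a(\eps+(1+r'\eps)z^2)$ at terminal $2$.

Put $\theta=\sqrt{2\eps}$ and $p=\lfloor\kappa/\theta\rfloor$. We take $\eps_0\le1/10$ small enough that $p\ge4$. Define $\nu(w)\in\R^3$ by
\[
P(\theta\zeta)=\theta^2(\nu_0+\nu_1\zeta+\nu_2\zeta^2).
\]
Since $\theta\le1/2$, every $\nu(w)$ lies in $\Gamma$. The function $I=L\nu+\theta MS\nu$ vanishes at internal nodes, and at terminal $2$ we have
\[
\nu=\nu^\circ:=a\bigl(\tfrac12,\,0,\,1-r\eps\bigr),\qquad I=-\nu^\circ-\bigl(0,\,0,\,a(r+r')\eps\bigr).
\]

We evaluate $\sum_w\nabla\Psi(\nu(w))\cdot I(w)$ in two ways. At the ground $\nu=0$, and at terminal $1$ we have $\nu_2=-r<0$. So only terminal $2$ contributes. There $B=0$ and $A\le5/9$, so $h\ge2/5$ and $\partial\Psi/\partial\nu_2\ge0$. Euler's identity gives
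\begin{equation}\label{eq:upper}
\sum_w\nabla\Psi(\nu(w))\cdot I(w)\le-2\Psi(\nu^\circ)\le-a^2(2/5)^p .
\end{equation}

On the other hand, summing by parts expresses the same quantity as
\[
\sum_e\int_0^1\bigl(\ell_eH_{e,t}(\Delta_e\nu,\Delta_e\nu)+\theta\mu_eH_{e,t}(\Delta_e\nu,S\Delta_e\nu)\bigr)\,dt .
\]
Here we omit edges with $\Delta_e\nu=0$, and $H_{e,t}$ is the Hessian of $\Psi$ along the segment joining the values of $\nu$ at the ends of $e$. This segment lies in $\Gamma$, and it can meet $0$ only at an endpoint. Lemma \ref{lem:hessian} and \eqref{eq:upper} now give
\begin{equation}\label{eq:key}
a^2(2/5)^p\le C\,4^{-p}\sum_e\ell_e|\Delta_e\nu|^2 .
\end{equation}

It remains to bound the last sum. For $|z|\le1/2$, summing by parts gives
\[
\tfrac12\sum_e\ell_e(\Delta_eN_i(z))^2\le\sum_e(\ell_e+z\mu_e)(\Delta_eN_i(z))^2=(1-rz^2)(1-r'z^2)\le1 .
\]
The coefficients of a quadratic are fixed linear combinations of its values at $0$ and $\pm\frac12$. Also $y_{12}\le Y_{11}$ at $z=\frac12$, which gives $K\le4$. Thus the sum in \eqref{eq:key} is at most an absolute constant times $\theta^{-4}$. We conclude that
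\[
K^2\le C'\eps^{-2}(5/8)^p
\]
for an absolute constant $C'$. Since $p>\kappa/\sqrt{2\eps}-1$, the theorem follows after decreasing $\eps_0$.
\end{proof}

Recall that a set is \define{semialgebraic} if it is described by a finite Boolean combination of polynomial inequalities. By the Tarski--Seidenberg theorem, allowing quantifiers over real variables gives no further sets \cite[Sec.\ 2.2]{BCR}.

\begin{corollary}\label{cor:main}
The realizable matrices with entries in $\W$ form a semialgebraic subset of $\W^3$ if and only if $d\le1$. For $d\ge2$, no bound on the number of nodes suffices to realize all of them.
\end{corollary}

\begin{proof}
Example \ref{ex:onepole} covers $d\le1$. Suppose $d\ge2$. After rescaling $s$, two roots of $D$ are $-\sigma$ and $-\sigma^{-1}$ for some $\sigma>1$. The matrices $Y_{\eps,K}$ then have entries in $\W$, depending polynomially on $\eps$ and $K$.

If the set were semialgebraic, so would be the function
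\[
K_*(\eps)=\sup\{K:\ Y_{\eps,K}\text{ is realizable}\}.
\]
It is positive by Theorem \ref{thm:notch}. A semialgebraic function on a half-line has at most polynomial growth \cite[Prop.\ 2.6.1]{BCR}. Applying this to $t\mapsto1/K_*(1/t)$ gives an integer $N$ with $K_*(\eps)\ge\eps^N$ for all small $\eps$. This contradicts Theorem \ref{thm:notch}.

The matrices realized with a bounded number of nodes do form a semialgebraic set, which gives the last claim.
\end{proof}

Allowing inductors does not restore an algebraic criterion.

\begin{corollary}
Among symmetric matrices whose entries have denominator $s(s^2+\sigma)(s^2+\sigma^{-1})$ and numerator of degree at most six, those realized by three-terminal circuits of resistors, inductors and capacitors do not form a semialgebraic set.
\end{corollary}

\begin{proof}
It suffices to show that $s^{-1}Y_{\eps,K}(s^2)$ is realized by such a circuit exactly when $Y_{\eps,K}$ is realizable. Replacing each admittance $g+sc$ by $g/s+sc$ proves one direction.

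Conversely, the matrix $s^{-1}Y_{\eps,K}(s^2)$ is purely imaginary on the imaginary axis. So a circuit realizing it dissipates no power there, and the potential difference across each resistor vanishes for all but finitely many imaginary $s$. Being rational, it vanishes identically. We may therefore delete the resistors and reverse the replacement.
\end{proof}

\end{document}
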